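\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\title{Lamplighter groups, median spaces, and stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Genevois's theorem that the diadem product $X \circledast Y$ of two median spaces is a median space. To each hyperplane of $Y$ we attach a star, and we observe that both distances and medians in $X \circledast Y$ can be computed one star at a time. We then recall how the theorem applies to coarse embeddings, $\ell^1$-compressions and isometric actions of wreath products.
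\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
An element of the \emph{wreath product} $G \wr H = \left( \bigoplus_H G \right) \rtimes H$ of two groups can be pictured as a finitely supported colouring of $H$ by elements of $G$, together with the position of a lamplighter in $H$. In \cite{Gen}, Genevois carried this construction over to median spaces by allowing the lamplighter to occupy a whole convex set. The purpose of this article is to simplify the proof that the resulting space is median.

\begin{definition}
In a metric space, write $I(a,b)=\{z \mid d(a,z)+d(z,b)=d(a,b)\}$. The space is \emph{median} if, for all $a,b,c$, the set $I(a,b) \cap I(b,c) \cap I(a,c)$ consists of exactly one point, the \emph{median} $m(a,b,c)$. A subset is \emph{convex} if it contains $I(a,b)$ whenever it contains $a$ and $b$. It is \emph{finitely generated} if it is the convex hull $\conv(F)$ of a non-empty finite set $F$.
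\end{definition}

\begin{definition}[\cite{Gen}]
Let $X,Y$ be median spaces, with a basepoint $1 \in X$. A \emph{wreath} is a pair $(C,\varphi)$, where $C \subset Y$ is a finitely generated convex set and $\varphi : Y \to X$ equals $1$ outside a finite set. The \emph{diadem product} $X \circledast Y$ is the set of all wreaths, with
$$\delta((C_1,\varphi_1),(C_2,\varphi_2)) = 2\mu(C_1 \cup C_2 \cup \varphi_1 \Delta \varphi_2) - \mu(C_1)-\mu(C_2) + \sum_{y \in Y} d(\varphi_1(y),\varphi_2(y)).$$
Here $\varphi_1 \Delta \varphi_2 = \{ y \mid \varphi_1(y) \neq \varphi_2(y)\}$, and $\mu(A)$ is the measure of the set of hyperplanes crossing $A$ (see Section~\ref{section:prelim}).
\end{definition}

\noindent
The main theorem of \cite{Gen} (Theorem 3.20 there, completed by Section 3.4) reads as follows. No assumption of completeness, connectedness or finite rank is made.

\begin{thm}\label{thm:main}
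For all median spaces $X,Y$, the map $\delta$ is a metric and $(X \circledast Y,\delta)$ is a median space. If $X$ and $Y$ are median graphs, then so is $X \circledast Y$.
\end{thm}

\noindent
The original proof first treats the space of finitely generated convex subsets of $Y$. This involves the finiteness of median hulls, gates between pairs of such subsets, the stability of finite generation under intersection, and a description of intervals by case analysis. It then decomposes $X \circledast Y$ into copies of that space and studies the projections onto them. Our proof needs none of these steps. For each hyperplane $J$ of $Y$ we define a map $\pi_J$ from $X \circledast Y$ to a star. The $\pi_J$ and the values of the lamps form a system of coordinates in which $\delta$ is an $\ell^1$-distance (Lemma~\ref{lem:distance}) and in which the set of wreaths is stable under coordinatewise medians (Lemma~\ref{lem:median}). The only result we quote for Theorem~\ref{thm:main} is the existence of the measure $\mu$, which is already needed to define $\delta$.

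\medskip \noindent
The closest earlier construction is the lifting of measured walls by Cornulier, Stalder and Valette \cite[Section 4]{CSV}, made explicit for wreath products by Li \cite[Section 2]{Li}. Given a wall of $H$, they sort the elements of $G \wr H$ according to the side of the lamplighter and the colouring of the opposite side. These classes are the leaves of our stars. What we add is that the centre of the star accounts exactly for the convex sets crossed by the wall, and that medians can then be read off star by star. The formula for the median of three wreaths appears in \cite[Section 3.3]{Gen} as a by-product of the proof; for us it is the starting point. A quasi-median precursor of the diadem product is studied in \cite[Section 9]{Qm}.

\medskip \noindent
For completeness, we also derive the applications announced in the abstract of \cite{Gen}. We claim no novelty for them. Graphs are connected and identified with their vertex sets. As in \cite{Gen}, an \emph{$\ell^1$-space} means a space $L^1(\Omega,\nu)$. A Lipschitz map $f$ has \emph{compression $\geq \alpha$} if $d(f(a),f(b)) \geq \kappa \, d(a,b)^\alpha$ for some $\kappa>0$ and all $a \neq b$. We write $\alpha_1(G)$ for the supremum of the $\alpha \in [0,1]$ achieved by Lipschitz maps from $G$ to $\ell^1$-spaces. Wreath products of graphs are recalled in Section~\ref{section:coarse}.

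\begin{thm}\label{thm:embeddings}
Let $G,H$ be graphs. Then $G \wr H$ coarsely embeds in a Hilbert space if and only if $G$ and $H$ do. Moreover,
$$\alpha_1(G \wr H) \geq \min \left( \alpha_1(G), \frac{\alpha_1(H)}{1+\alpha_1(H)} \right) \geq \frac{1}{2} \min(\alpha_1(G),\alpha_1(H)).$$
\end{thm}

\noindent
This contains \cite[Theorems 1.4 and 1.5]{Gen}, where $H$ is assumed to be uniformly locally finite. For finitely generated groups, the first assertion is due to \cite{CSV} and the first inequality to \cite{Li}.

\begin{thm}\label{thm:actions}
Let $G,H$ be non-trivial groups.
\begin{itemize}
\item $G \wr H$ acts metrically properly on a median space if and only if $G$ and $H$ do.
\item All actions of $G \wr H$ on median spaces have bounded orbits if and only if $H$ is finite and all actions of $G$ on median spaces have bounded orbits.
\end{itemize}
Both statements also hold with median graphs in place of median spaces.
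\end{thm}

\noindent
For countable groups, the two properties in question are a-T-menability and property (T) \cite[Theorem 1.2]{CDH}. Their versions for median graphs are known as (PW) and (FW). So these are the results of \cite{CSV,CMV,LS} recovered in \cite[Theorems 1.7 and 1.8]{Gen}. We do not revisit the application to hyperbolic graphs \cite[Theorem 1.6]{Gen}.

\section{Warm up}

\noindent
This section only serves as motivation. In $\mathbb{Z} \circledast \mathbb{Z}^2$, a wreath is a rectangle of lattice points together with a finitely supported labelling of $\mathbb{Z}^2$ by integers. Two wreaths are adjacent if they differ by moving one side of the rectangle by one unit, or by changing one label inside the rectangle by $\pm 1$.

\medskip \noindent
Post an observer on each horizontal or vertical line $J$ running midway between lattice points. If the rectangle lies on one side of $J$, the labels on the other side are out of reach, and the observer writes down that other side and its labels. If the rectangle straddles $J$, the observer writes nothing. The record can only change by being erased or by being written on a blank page. So the possible records form a star, with the blank page at the centre.

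\medskip \noindent
Each move now changes exactly one label or one record, by one step. This suggests that $\delta$ is the sum of the distances between labels and between records. It also suggests how to find the median of three wreaths: take the median of each label, and let each observer keep a record precisely when it is shared by at least two of the three wreaths. It remains to find a wreath producing these records.

\section{Diadem products of median spaces}

\subsection{Preliminaries on median spaces}\label{section:prelim}

\noindent
Let $Y$ be a median space. A \emph{hyperplane} is a partition $J=\{D,D^c\}$ of $Y$ into two non-empty convex sets, called \emph{halfspaces}. A set $A \subset Y$ \emph{avoids} $D$ if $A \cap D = \emptyset$, and $J$ \emph{crosses} $A$ if $A$ avoids neither $D$ nor $D^c$. We write $\Hyp(A)$ for the set of hyperplanes crossing $A$. The convexity of $D$ and $D^c$ gives two rules:
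\begin{itemize}
\item[(H1)] $A$ avoids $D$ if and only if $\conv(A)$ avoids $D$;
\item[(H2)] $m(a,b,c) \in D$ if and only if at least two of $a,b,c$ lie in $D$.
\end{itemize}

\begin{thm}[{\cite[Theorems 1.1 and 5.1]{CDH}}]\label{thm:CDH}
The set of hyperplanes of $Y$ carries a $\sigma$-algebra and a measure $\mu$, both invariant under the isometries of $Y$, such that $\Hyp(\{a,b\})$ is measurable and has measure $d(a,b)$ for all $a,b \in Y$.
\end{thm}

\noindent
If $\conv(A)=\conv(F)$ with $F$ finite, then $\Hyp(A) = \bigcup_{a,b \in F} \Hyp(\{a,b\})$ by (H1). So $\Hyp(A)$ is measurable and has finite measure, which we denote by $\mu(A)$. Note that $\mu(A) \geq \diam(A)$.

\medskip \noindent
The \emph{star} on a set $L$ is the tree obtained by joining each element of $L$, called a \emph{leaf}, to an additional vertex $\ast$. Its vertex set is a median space, in which:
\begin{itemize}
\item[(S)] the median of three vertices is the leaf $\ell$ if at least two of them equal $\ell$, and is $\ast$ if there is no such leaf.
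\end{itemize}

\subsection{The space of wreaths}

\noindent
Fix two median spaces $X,Y$ and a basepoint $1 \in X$. Throughout, $w_i$ denotes a wreath $(C_i,\varphi_i)$.

\begin{definition}
For a hyperplane $J$ of $Y$, let $T_J$ be the star whose leaves are the pairs $(D,f)$, where $D$ is one of the two halfspaces of $J$ and $f$ is a map $D \to X$. Define $\pi_J : X \circledast Y \to T_J$ by
$$\pi_J(C,\varphi) = \begin{cases} \ast & \text{if $J$ crosses $C$,} \\ (D,\varphi|_D) & \text{if $C$ avoids the halfspace $D$ of $J$.} \end{cases}$$
This is well defined because $C$, being non-empty, cannot avoid both halfspaces.
\end{definition}

\begin{lemma}\label{lem:distance}
For all wreaths $w_1,w_2$,
\begin{equation}\label{eq:distance}
\delta(w_1,w_2) = \int d(\pi_J(w_1),\pi_J(w_2)) \, d\mu(J) + \sum_{y \in Y} d(\varphi_1(y),\varphi_2(y)).
\end{equation}
\end{lemma}

\begin{proof}
Set $A = C_1 \cup C_2 \cup \varphi_1 \Delta \varphi_2$. It suffices to show that, for every $J$,
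$$d(\pi_J(w_1),\pi_J(w_2)) = 2 \cdot \mathbf{1}_{\Hyp(A)}(J) - \mathbf{1}_{\Hyp(C_1)}(J) - \mathbf{1}_{\Hyp(C_2)}(J);$$
this also shows that the integrand is measurable. Both sides equal $0$ if $J$ crosses $C_1$ and $C_2$, and both equal $1$ if $J$ crosses exactly one of them. Otherwise $\pi_J(w_1)$ and $\pi_J(w_2)$ are leaves. They coincide exactly when $C_1$, $C_2$ and $\varphi_1 \Delta \varphi_2$ avoid a common halfspace of $J$, that is, when $J \notin \Hyp(A)$. In that case both sides equal $0$, and if not both equal $2$.
\end{proof}

\begin{lemma}\label{lem:metric}
The map $\delta$ is a metric.
\end{lemma}

\begin{proof}
By \eqref{eq:distance}, it is a pseudo-metric. Suppose that $\delta(w_1,w_2)=0$. Then $\varphi_1=\varphi_2$, and $\pi_J(w_1)=\pi_J(w_2)$ for almost every $J$. Let $x \in C_2$ and write $C_1=\conv\{a_1,\ldots,a_n\}$. Define points of $C_1$ by $p_1=a_1$ and $p_k=m(x,p_{k-1},a_k)$; this is the iterated median of \cite[Definition 5.1]{SW}. By (H2), a halfspace containing $x$ and some $a_k$ contains $p_k,\ldots,p_n$. So, if $J=\{D,D^c\}$ satisfies $x \in D$ and $p_n \notin D$, then $C_1$ avoids $D$ by (H1). As $C_2$ does not, $\pi_J(w_1) \neq \pi_J(w_2)$. Hence $d(x,p_n)=\mu(\{x,p_n\})=0$, and $x \in C_1$. By symmetry, $C_1=C_2$.
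\end{proof}

\begin{lemma}\label{lem:median}
For all wreaths $w_1,w_2,w_3$, there is a wreath $w=(M,\varphi)$ such that, for every $y \in Y$ and every hyperplane $J$,
$$\varphi(y)=m(\varphi_1(y),\varphi_2(y),\varphi_3(y)) \quad \text{and} \quad \pi_J(w)=m(\pi_J(w_1),\pi_J(w_2),\pi_J(w_3)).$$
\end{lemma}

\begin{proof}
The first equality defines $\varphi$, which equals $1$ outside a finite set. Write $C_i=\conv(F_i)$ with $F_i$ finite, and set
$$E_i = F_i \cup (\varphi_i \Delta \varphi), \qquad M = \conv \{ m(e_1,e_2,e_3) \mid e_1 \in E_1,\ e_2 \in E_2,\ e_3 \in E_3 \}.$$
The $E_i$ are finite and non-empty, so $w=(M,\varphi)$ is a wreath. By (S), we have to show that a leaf $\ell=(D,f)$ of $T_J$ equals $\pi_J(w)$ if and only if it equals at least two of the $\pi_J(w_i)$.

Each of these two conditions forces $f=\varphi|_D$: the first by the definition of $\pi_J$, the second because $\varphi$ agrees with any two of the $\varphi_i$ wherever they agree with each other. So assume that $f=\varphi|_D$. Then
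\begin{align*}
\pi_J(w)=\ell & \iff \text{$M$ avoids $D$} \\
& \iff \text{at least two of the $E_i$ avoid $D$} \\
& \iff \text{at least two of the $\pi_J(w_i)$ equal $\ell$.}
\end{align*}
The second equivalence follows from (H1) and (H2). The third holds because $E_i$ avoids $D$ exactly when $C_i$ avoids $D$ and $\varphi_i|_D=\varphi|_D$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:metric}, $\delta$ is a metric. Let $w_1,w_2,w_3$ and $v=(C,\psi)$ be wreaths. By \eqref{eq:distance}, the quantity $\delta(w_i,v)+\delta(v,w_j)-\delta(w_i,w_j)$ is obtained by integrating over $J$ and summing over $y$ the corresponding quantities in $T_J$ and in $X$, which are non-negative. Therefore $v$ lies in the three intervals $I(w_i,w_j)$, $i<j$, if and only if $\psi(y)$ is the median of the $\varphi_i(y)$ for every $y$ and $\pi_J(v)$ is the median of the $\pi_J(w_i)$ for almost every $J$. The wreath $w$ of Lemma~\ref{lem:median} has this property. Any $v$ with this property satisfies $\delta(v,w)=0$ by \eqref{eq:distance}, so $v=w$.
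\end{proof}

\begin{remark}
By uniqueness of the median, $M$ does not depend on the generating sets $F_i$. Since any point of $C_i$ can be added to $F_i$, we get $M=\conv\{m(x_1,x_2,x_3) \mid x_i \in C_i \cup \varphi_i \Delta \varphi\}$, which is the formula of \cite{Gen}.
\end{remark}

\subsection{Constructing median graphs}

\noindent
In the discrete case, it remains to connect wreaths by paths. We use the same paths as \cite[Section 3.4]{Gen}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let $X,Y$ be median graphs, and call two wreaths adjacent when they are at distance $1$. It suffices to join any two wreaths $w_1,w_2$ by a path of length $\delta(w_1,w_2)$. Set $K=\conv(C_1 \cup C_2 \cup \varphi_1 \Delta \varphi_2)$.

Let $C \subsetneq K$ be a finitely generated convex set. As $K$ is connected, it contains an edge $ab$ with $a \in C$ and $b \notin C$. By (H2), a halfspace containing $a$ but not $b$ must be $\{z \mid m(a,b,z)=a\}$, so $\Hyp(\{a,b\})$ is a single hyperplane, of measure $1$. No other hyperplane can cross $C'=\conv(C \cup \{b\})$ without crossing $C$. Thus $\delta((C,\varphi_i),(C',\varphi_i))=\mu(C')-\mu(C)$ is $0$ or $1$, and it is $1$ by Lemma~\ref{lem:metric}. Iterating, we join $w_i$ to $(K,\varphi_i)$ in $\mu(K)-\mu(C_i)$ steps, for $i=1,2$.

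Since $\varphi_1 \Delta \varphi_2 \subset K$, moving the lamps one at a time along geodesics of $X$ joins $(K,\varphi_1)$ to $(K,\varphi_2)$ in $\sum_y d(\varphi_1(y),\varphi_2(y))$ steps. The three lengths add up to $\delta(w_1,w_2)$.
\end{proof}

\section{Coarse embeddings into $\ell^1$-spaces}\label{section:coarse}

\noindent
Let $G,H$ be graphs, with a basepoint $1 \in G$. The vertices of $G \wr H$ are the pairs $(c,h)$, where $h \in H$ and $c : H \to G$ equals $1$ outside a finite set. An edge replaces either $h$ or $c(h)$ by a neighbour. For Cayley graphs, this gives a Cayley graph of the wreath product of the groups.

\medskip \noindent
Let $\Phi : G \to X$ and $\Psi : H \to Y$ be injective maps to median spaces, and take $\Phi(1)$ as the basepoint of $X$. Following \cite{Gen}, define $\Theta : G \wr H \to X \circledast Y$ by $\Theta(c,h)=(\{\Psi(h)\},\hat{c})$, where $\hat{c}(\Psi(k))=\Phi(c(k))$ for $k \in H$ and $\hat{c}=\Phi(1)$ outside $\Psi(H)$. Given $u_1=(c_1,h_1)$ and $u_2=(c_2,h_2)$, set $S=c_1 \Delta c_2$ and $A=S \cup \{h_1,h_2\}$. The definition of $\delta$ gives
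\begin{equation}\label{eq:image}
R := \delta(\Theta(u_1),\Theta(u_2)) = 2\mu(\Psi(A)) + \sum_{k \in S} d(\Phi(c_1(k)),\Phi(c_2(k))),
\end{equation}
while visiting the points of $S$ in any order gives
\begin{equation}\label{eq:tour}
d(u_1,u_2) \leq (|S|+1)\diam(A) + \sum_{k \in S} d(c_1(k),c_2(k)).
\end{equation}

\noindent
Call a map \emph{separated} if the distances between images of distinct points are bounded below by a positive constant. Any map $\Phi : G \to X$ can be made separated: replace $X$ by its $\ell^1$-product with the star on $G$, which is again median, and $\Phi$ by $g \mapsto (\Phi(g),g)$. This adds $2$ to the distance between the images of any two distinct points.

\begin{prop}\label{prop:coarse}
Assume that $\Phi$ and $\Psi$ are injective and Lipschitz. Then $\Theta$ is Lipschitz.
\begin{itemize}
\item[(i)] If $\Phi,\Psi$ are coarse embeddings, and if $\Phi$ is separated or $H$ is uniformly locally finite, then $\Theta$ is a coarse embedding.
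\item[(ii)] If $\Phi,\Psi$ have compressions $\geq \alpha$ and $\geq \beta$, with $\alpha,\beta \in (0,1]$, then $\Theta$ has compression $\geq \gamma := \min(\alpha,\beta/(1+\beta))$.
\end{itemize}
\end{prop}

\begin{proof}
If $u_1,u_2$ are adjacent, then $R$ is either $2d(\Psi(h_1),\Psi(h_2))$ with $h_1,h_2$ adjacent, or $d(\Phi(c_1(h_1)),\Phi(c_2(h_1)))$ with $c_1(h_1),c_2(h_1)$ adjacent. So $\Theta$ is Lipschitz.

(i) Since $\diam \Psi(A) \leq \mu(\Psi(A))$, a bound on $R$ yields bounds on $\diam(A)$ and on each $d(c_1(k),c_2(k))$. It also bounds $|S|$: by \eqref{eq:image} if $\Phi$ is separated, and through $\diam(A)$ if $H$ is uniformly locally finite. By \eqref{eq:tour}, it bounds $d(u_1,u_2)$.

(ii) We argue as in \cite{Li}, writing $\lesssim$ for inequalities up to a factor independent of $u_1 \neq u_2$. The maps $\Phi,\Psi$ are separated because they have positive compression, so \eqref{eq:image} gives $1 \lesssim R$ and $|S| \lesssim R$. It also gives $\diam(A) \lesssim R^{1/\beta}$ and, as $1/\alpha \geq 1$,
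$$\sum_{k \in S} d(c_1(k),c_2(k)) \lesssim \sum_{k \in S} d(\Phi(c_1(k)),\Phi(c_2(k)))^{1/\alpha} \leq R^{1/\alpha}.$$
By \eqref{eq:tour}, $d(u_1,u_2) \lesssim R^{1+1/\beta}+R^{1/\alpha} \lesssim R^{1/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embeddings}]
Every $\ell^1$-space is median, and every median space embeds isometrically in an $\ell^1$-space \cite[Example 2.8 and Theorem 1.1]{CDH}. By Theorem~\ref{thm:main}, the latter applies to $X \circledast Y$. The first inequality is trivial if $\alpha_1(G)$ or $\alpha_1(H)$ vanishes. Otherwise it follows from Proposition~\ref{prop:coarse}(ii) by letting $\alpha$ and $\beta$ increase to $\alpha_1(G)$ and $\alpha_1(H)$. The second inequality holds because $\alpha_1(H) \leq 1$.

It is classical that Hilbert spaces embed isometrically in $\ell^1$-spaces, and that an $\ell^1$-space with the square root of its metric embeds isometrically in a Hilbert space (see for instance \cite[Section 2]{CSV}). So coarse embeddability in a Hilbert space is equivalent to coarse embeddability in a median space. If $G$ and $H$ have this property, we make their embeddings separated and apply Proposition~\ref{prop:coarse}(i) and Theorem~\ref{thm:main}. Conversely, $G$ and $H$ embed isometrically in $G \wr H$.
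\end{proof}

\section{Actions on $\ell^1$-spaces}

\noindent
Let two groups $G,H$ act by isometries on median spaces $X,Y$. After taking products with the stars on $G$ and $H$, on which the groups act by left multiplication, we may assume that the orbit maps $\Phi(g)=gx_0$ and $\Psi(h)=hy_0$ of some points $x_0,y_0$ are separated. This operation preserves metric properness, unboundedness of orbits, and the class of median graphs.

\medskip \noindent
For $c \in \bigoplus_H G$, define $\bar{c} : Y \to G$ by $\bar{c}(ky_0)=c(k)$ for $k \in H$ and $\bar{c}=1$ outside $Hy_0$. As in \cite[Section 5]{Gen}, the group $G \wr H$ acts on $X \circledast Y$, with basepoint $x_0$, by
$$(c,h) \cdot (C,\varphi) = \left( hC, \ y \mapsto \bar{c}(y)\,\varphi(h^{-1}y) \right).$$
The element $(c,h)$ translates $C_1$, $C_2$ and $\varphi_1 \Delta \varphi_2$ by $h$ and permutes the numbers $d(\varphi_1(y),\varphi_2(y))$, so it preserves $\delta$. The map $\Theta$ is the orbit map of the wreath $o=(\{y_0\}, y \mapsto x_0)$. In particular, the embeddings of Proposition~\ref{prop:coarse} are equivariant when $\Phi$ and $\Psi$ are. If $S$ denotes the support of $c$, then \eqref{eq:image} becomes
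\begin{equation}\label{eq:orbit}
\delta(o,(c,h) \cdot o) = 2\mu(\{y_0,hy_0\} \cup Sy_0) + \sum_{k \in S} d(x_0,c(k)x_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
By Theorem~\ref{thm:main}, the following arguments apply both to median spaces and to median graphs.

Assume that $G$ and $H$ act metrically properly on $X$ and $Y$. If \eqref{eq:orbit} is at most $r$, then $S \cup \{h\}$ lies in the finite set $\{k \in H \mid d(y_0,ky_0) \leq r\}$, and $c$ takes its values in the finite set $\{g \in G \mid d(x_0,gx_0) \leq r\}$. So $G \wr H$ acts metrically properly on $X \circledast Y$. The converse follows by restricting to subgroups.

For the second statement, take for $Y$ the star on $H$. If $G$ acts on some $X$ with unbounded orbits, the sum in \eqref{eq:orbit} is unbounded. If $H$ is infinite, take for $X$ the star on $G$; the sum is again unbounded, since $G$ is non-trivial and $|S|$ can be arbitrarily large. Conversely, suppose that $H$ is finite and that all actions of $G$ have bounded orbits. As a set, $G \wr H$ is a product $G_1 \cdots G_n H$ of $n=|H|$ copies of $G$ and of $H$. In any action of $G \wr H$, each of these subgroups has bounded orbits, hence so does $G \wr H$ by the triangle inequality.
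\end{proof}

\end{document}
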